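\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\D}{\mathcal{D}}
\newcommand{\op}{\mathit{op}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\nn}{\mathbf{n}}

\title{Realizable Monotonicity on Posets of Class W}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of distributions on a finite poset $S$, indexed by a finite poset $A$,
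can be stochastically increasing without being the family of marginals of a
random monotone map $A\to S$. Fill and Machida determined when the two notions
agree for three of their four classes of posets $S$. We settle the remaining
class W, gluing couplings along trees. The answer is a Helly property of $A$, which depends on $S$ only
through two numbers. As an application we show that agreement of the two notions
on class W is decidable in polynomial time for fixed $S$, and is coNP-complete
when $S$ is part of the input.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Monotone couplings are a basic tool for comparing and simulating random systems
with ordered state spaces, see for example \cite{St,KKO,PW}. Let $A$ and $S$ be
finite posets. A family $(P_\alpha)_{\alpha\in A}$ of probability distributions
on $S$ can increase with $\alpha$ in two senses.

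The family is \emph{stochastically monotone} if, whenever $\alpha\le\beta$, the
distributions $P_\alpha$ and $P_\beta$ can be coupled so that the first sample
lies below the second. This is the kind of hypothesis used by Fill's perfect
sampling algorithm \cite{Fi}.

The family is \emph{realizably monotone} if there is one random monotone map
$X:A\to S$ such that each $X(\alpha)$ has distribution $P_\alpha$. This is what
the monotone form of coupling from the past \cite{PW} requires.

Fill and Machida \cite{FM1} posed the problem of finding all pairs $(A,S)$ for
which the first property implies the second. They divided the connected posets
$S$ into four classes, called B, Y, W and Z, and solved the problem for B, Y
and Z. Class W consists of the posets whose cover graph is a tree, other than a
path, that branches only at minimal and maximal elements. For this class they
gave a sufficient condition on $A$, called synchronizability \cite{FM2,Ma}. We
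know of no necessary and sufficient condition in the literature.

The purpose of this paper is to supply one. Let $u$ be the largest number of
upper covers of an element of $S$, and $\ell$ the largest number of lower covers.
We prove that, for $S$ in class W, the two kinds of monotonicity agree exactly
when
\begin{itemize}
\item any $u$ or fewer pairwise intersecting connected uppersets of $A$ have a
common element, and
\item any $\ell$ or fewer pairwise intersecting connected lowersets of $A$ have
a common element.
\end{itemize}
This completes the classification. It also shows that there is no $S$ in class W
for which synchronizability is necessary.

We phrase the gluing of couplings in the language of the theorem of B\'{\i}lkov\'a, Kurz, Petri\c{s}an and
Velebil \cite{BKPV} that a locally monotone functor on posets lifts to monotone
relations iff it preserves exact squares. For the distribution functor, a lifted
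relation asserts the existence of a coupling, and preservation of exact squares
allows couplings to be glued along a tree. When $A$ has cycles, the work lies in
finding suitable trees.

Section~2 fixes notation. Section~3 derives the gluing principle and applies it
to the order on distributions. Section~4 shows that the Helly property is
necessary, and that a poset which has it can be enlarged to one that carries the
required trees. Section~5 proves the main theorem. Section~6 contains examples,
and Section~7 treats update rules and the decision problem.

\medskip\noindent
\textbf{Related work.}
The closest work is \cite{FM1,FM2,Ma}. Describing a distribution on a tree by the
masses of its branches, and enlarging the index poset, are both devices used
in \cite{FM1}, and Lemma~\ref{lem:necessary} is in the spirit of the
counterexamples there. The case of our theorem in which $A$ is synchronizable is
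due to Fill and Machida; we prove it again on the way, by another method. A
continuous-time version of the problem is studied in \cite{DLM}.

Exact squares are due to Guitart \cite{Gu}. Proposition~\ref{prop:bcc} is known,
see \cite{dVR} for sets and \cite{BKV} for the passage to posets, and gluing along
trees goes back to Vorob'ev \cite{Vo}. The cuts of Section~5 were suggested by
the contour tree of a real function on a simply connected domain \cite{CSA}.

\section{Monotone couplings}

This section states the problem in terms of the distribution functor and
describes the posets $S$ that we have to treat.

Throughout, $A$ and $S$ are finite nonempty posets, and subsets carry the induced
order. A subset is \emph{connected} if it is nonempty and its comparability graph
is connected. We write $\up V$ and $\dn V$ for the upperset and the lowerset
generated by $V$, and $[A,S]$ for the poset of monotone maps.

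\subsection{The functor $\D$}

\begin{definition}
For a poset $Y$, let $\D Y$ be the set of finitely supported probability
distributions on $Y$, and write $f_*$ for push-forward along a map $f$. The
\emph{lifting} $\overline{\D}R$ of a relation $R\subseteq Y\times Y'$ relates $P$
to $Q$ if some distribution on $R$ has marginals $P$ and $Q$. We order $\D Y$ by
the lifting of the order of $Y$.
\end{definition}

\begin{remark}
By Strassen's theorem \cite{St}, $P\le Q$ iff $P(U)\le Q(U)$ for all uppersets
$U$. So this is the usual stochastic order. It is a partial order, and $\D$ is a
locally monotone functor on posets. On a discrete poset it is equality.
\end{remark}

\begin{definition}
A \emph{system} is a monotone map $P:A\to\D S$, written $\alpha\mapsto P_\alpha$.
It is \emph{realizable} if it lies in the image of the canonical map
$$
\D[A,S]\longrightarrow[A,\D S]
$$
that takes marginals. The pair $(A,S)$ has \emph{monotonicity equivalence} if
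every system is realizable.
\end{definition}

\begin{remark}\label{rem:easy}
We shall use four simple facts.
\begin{enumerate}
\item Monotonicity equivalence is unchanged if both orders are reversed.
\item A system is realizable if its restriction to each component of $A$ is:
realize the components independently.
\item A restriction of a realizable system to a subposet of $A$ is realizable.
\item Monotonicity equivalence passes from $(A,S')$ to $(A,S)$ if $S$ is a retract
of $S'$. Push the system into $S'$, realize it, and compose with the retraction.
\end{enumerate}
\end{remark}

\subsection{W-trees}

\begin{definition}
An \emph{edge} of $S$ is a pair $e=(v,w)$ such that $w$ covers $v$. We call $S$ a
\emph{tree} if its cover graph is a tree. It is a \emph{W-tree} if, in addition,
every element that is neither minimal nor maximal has exactly one upper cover
and exactly one lower cover. It has \emph{height one} if every element is minimal
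or maximal. We write $u(S)$ and $\ell(S)$ for the largest number of upper covers
and of lower covers of an element of $S$.
\end{definition}

The W-trees with $u(S),\ell(S)\le2$ are those whose cover graph is a path, and
they form class Z. The other W-trees form class W. Reversing the order of a
W-tree gives a W-tree and exchanges $u$ and $\ell$.

If $e=(v,w)$ is an edge of a tree $S$, deleting $e$ splits the cover graph in two.
The part containing $w$ is an upperset, which we denote by $S^e$. For $P\in\D S$
we put $P^e=P(S^e)$.

\section{Exact squares}

Exact squares are the squares along which couplings can be glued. We recall the
notion and then look at the squares that come from edges of $S$ and from cuts
of $A$.

\begin{definition}
A square of monotone maps
$$
\xymatrix{
E\ar[r]^{p'}\ar[d]_{p}\ar@{}[dr]|{\nearrow} & Y'\ar[d]^{f'}\\
Y\ar[r]_{f} & Z
}
$$
is \emph{exact} if, for all $y\in Y$ and $y'\in Y'$,
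$$
f(y)\le f'(y')
\quad\Longleftrightarrow\quad
y\le p(z)\text{ and }p'(z)\le y'\text{ for some }z\in E.
$$
\end{definition}

\begin{example}\label{ex:exact}
The following squares are exact.
\begin{enumerate}
\item A pullback of sets, regarded as discrete posets.
\item The square in which $f=f'$ is an order-embedding and $p=p'$ is the identity.
\item Let $Z$ be partitioned into a lowerset $Y$ and an upperset $Y'$. Take the
inclusions for $f,f'$, the set of pairs $(y,y')$ with $y<y'$ for $E$, and the
projections for $p,p'$. Monotone maps on $Y$ and $Y'$ combine to a monotone map on
$Z$ iff they respect the pairs in $E$.
\item In the previous item let $Z=S$ be a tree and $Y'=S^e$. The square remains
exact if $E$ is reduced to the single pair $e$.
\end{enumerate}
\end{example}

\subsection{Gluing couplings}

\begin{proposition}\label{prop:bcc}
The functor $\D$ preserves exact squares.
\end{proposition}

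\begin{proof}
Suppose that $f_*P\le f'_*Q$, as witnessed by a coupling $\gamma$. For $y$ and
$y'$ in the supports of $P$ and $Q$ put
$$
\pi(y,y')=\gamma(fy,f'y')\cdot\frac{P(y)}{(f_*P)(fy)}\cdot\frac{Q(y')}{(f'_*Q)(f'y')}.
$$
Then $\pi$ has marginals $P$ and $Q$, and is supported on pairs with
$fy\le f'y'$. For each such pair choose a witness $z(y,y')\in E$ of exactness.
The distribution $\rho=z_*\pi$ satisfies $P\le p_*\rho$ and $p'_*\rho\le Q$.

Conversely, given such a $\rho$, we have
$f_*P\le(fp)_*\rho\le(f'p')_*\rho\le f'_*Q$, because $fp\le f'p'$.
\end{proof}

By \cite[Theorem 5.3]{BKPV}, it follows that lifting preserves composition of
monotone relations. We need the version in which relations are composed along a
tree.

\begin{corollary}\label{cor:glue}
Let $T$ be a finite tree. Suppose given a finite set $\Omega_b$ and
$\mu_b\in\D\Omega_b$ for each node $b$. For each edge $bb'$ suppose given a relation
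$R_{bb'}\subseteq\Omega_b\times\Omega_{b'}$ whose lifting relates $\mu_b$ to
$\mu_{b'}$. Then there is a random family $(\omega_b)$ such that $\omega_b$ has
distribution $\mu_b$ and $(\omega_b,\omega_{b'})\in R_{bb'}$ for every edge.
\end{corollary}

\begin{proof}
Use induction on $T$. Remove a leaf $b'$ with neighbour $b$, and let $F$ be the set
of families on the smaller tree that satisfy its relations. We have distributions
on $F$ and on $R_{bb'}$ with the same image $\mu_b$ in $\D\Omega_b$. Apply
Proposition~\ref{prop:bcc} to the pullback of $F\to\Omega_b\leftarrow R_{bb'}$.
\end{proof}

Taking for $T$ the cover graph of $A$ gives the result of \cite{FM1} that
monotonicity equivalence holds whenever $A$ is a tree.

\subsection{Edges}

By Example~\ref{ex:exact}(4), every comparison between the two sides of an edge
passes through that edge. As a result, one number per edge controls the order
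of $\D S$.

\begin{lemma}\label{lem:edges}
Let $S$ be a tree.
\begin{enumerate}
\item The map $P\mapsto(P^e)_e$ is a bijection from $\D S$ onto the set of real
vectors $(x_e)$ such that, for every $s\in S$, the number
\begin{equation}\label{eq:mass}
1-\sum_{e=(s,w)}x_e-\sum_{e=(v,s)}(1-x_e)
\end{equation}
is nonnegative. This number is then $P(s)$.
\item $P\le Q$ iff $P^e\le Q^e$ for all edges $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $S\setminus\{s\}$ is the disjoint union of the sets $S^e$ for
$e=(s,w)$ and the sets $S\setminus S^e$ for $e=(v,s)$. This gives the formula for
$P(s)$. Conversely, for any vector $(x_e)$, each edge contributes $-1$ in total to
the numbers \eqref{eq:mass} at its two ends. So these numbers sum to $1$ over $S$,
and to $|S^e|-(|S^e|-1)-(1-x_e)=x_e$ over $S^e$.

(2) The condition is necessary since $S^e$ is an upperset. For the converse, use
induction on the number of edges with $P^e<Q^e$. If there is such an edge, choose
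one, $e=(v,w)$, with $v$ minimal among their lower ends. By \eqref{eq:mass},
$P(v)\ge Q(v)+Q^e-P^e$. Moving mass $Q^e-P^e$ from $v$ to $w$ gives a distribution
$P'\ge P$ that agrees with $Q$ at $e$ and with $P$ at all other edges. Hence
$P\le P'\le Q$.
\end{proof}

\begin{lemma}\label{lem:joins}
Let $S$ be a W-tree and $(P_i)$ a finite nonempty family in $\D S$. If every
subfamily with at most $u(S)$ members has an upper bound, then the family has a
join, with coordinates $x_e=\max_iP_i^e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:edges} it suffices to show that \eqref{eq:mass} is nonnegative.
Suppose first that $s$ has at least two upper covers, so that $s$ is minimal. For
each edge at $s$ choose a member attaining the maximum. The chosen members have an
upper bound $Q$, and $\sum_{e=(s,w)}x_e\le\sum_{e=(s,w)}Q^e\le1$.

Otherwise at most one edge goes up from $s$. Choose $i$ attaining the maximum at
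that edge, or any $i$ if there is none. Then \eqref{eq:mass} is at least $P_i(s)$.
\end{proof}

For completeness we include the known case of class Z \cite{FM1}.

\begin{lemma}\label{lem:path}
If the cover graph of $S$ is a path, then every system is realizable.
\end{lemma}

\begin{proof}
List $S$ along the path as $s_0,\dots,s_n$. For $t\in[0,1)$ let $X_t(\alpha)=s_j$,
where $j$ is least with $P_\alpha\{s_0,\dots,s_j\}>t$. For uniform $t$ this has
distribution $P_\alpha$. The condition $X_t(\alpha)\in S^e$ means $t<P_\alpha^e$ if
$S^e$ is an initial segment of the list, and $t\ge1-P_\alpha^e$ if it is a final
segment. Both conditions are upward closed in $\alpha$. So $X_t$ is monotone, by
Lemma~\ref{lem:edges}(2) applied to point masses.
\end{proof}

\subsection{Cuts}

On the side of $A$ we use the squares of Example~\ref{ex:exact}(3).

\begin{definition}
Let $A$ be connected. A \emph{cut} is a partition $(L,H)$ of $A$ into a connected
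lowerset $L$ and a connected upperset $H$. Its \emph{lower rim} is $L\cap\dn H$
and its \emph{upper rim} is $H\cap\up L$. We call $A$ \emph{unicoherent} if both
rims of every cut are connected.
\end{definition}

\begin{remark}\label{rem:cuts}
Let $K$ be a connected lowerset of a connected poset $A$, and let $H$ be a
component of $A\setminus K$. Then $H$ is an upperset, and every element outside $H$
that is comparable with an element of $H$ lies in $K$. As $A$ is connected, each
component of $A\setminus K$ contains an element above some element of $K$. Hence
$(A\setminus H,H)$ is a cut. Its lower rim is contained in $K$, and its upper rim
is $H\cap\up K$.
\end{remark}

\section{The Helly property}

\begin{definition}
Let $k$ be a natural number or $\infty$. The poset $A$ is \emph{upper $k$-Helly}
if every family of at most $k$ pairwise intersecting connected uppersets has a
common element. It is \emph{lower $k$-Helly} if $A^\op$ is upper $k$-Helly.
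\end{definition}

For $k\le2$ these conditions always hold.

\begin{lemma}\label{lem:necessary}
If $(A,S)$ has monotonicity equivalence, then $A$ is upper $u(S)$-Helly and lower
$\ell(S)$-Helly.
\end{lemma}

\begin{proof}
By duality it suffices to prove the first claim. Let $U_1,\dots,U_m$ be pairwise
intersecting connected uppersets with no common element, where $3\le m\le u(S)$.
Choose $v\in S$ with distinct upper covers $w_1,\dots,w_m$. Let $P_\alpha$ give
mass $1/(m-1)$ to each $w_i$ with $\alpha\in U_i$, and the remaining mass to $v$.
This is possible because $\alpha$ lies in at most $m-1$ of the sets. As $\alpha$
increases, mass only moves from $v$ to the $w_i$, so $P$ is a system.

Suppose that $X$ realizes $P$. Almost surely its values lie in
$\{v,w_1,\dots,w_m\}$. For $\alpha\le\beta$ in $U_i$, the event $X(\alpha)=w_i$
therefore implies $X(\beta)=w_i$ almost surely, and both have probability
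$1/(m-1)$. Since $U_i$ is connected, all the events $X(\alpha)=w_i$ with
$\alpha\in U_i$ agree, up to null sets, with one event $E_i$. For $i\ne j$, an
element of $U_i\cap U_j$ shows that $E_i\cap E_j$ is null. The union of the $E_i$
then has probability $m/(m-1)>1$, which is absurd.
\end{proof}

\subsection{Chordal graphs and upper trees}

Let $G^+(A)$ be the graph on $A$ in which distinct elements are adjacent if they
have a common upper bound, and put $G^-(A)=G^+(A^\op)$. Comparable elements are
adjacent in both graphs.

A \emph{hole} is an induced cycle of length at least $4$, and a graph is
\emph{chordal} if it has no hole. We use two standard facts.
\begin{itemize}
\item A finite chordal graph has a \emph{clique tree} \cite{Bu,Ga}. This is a tree
whose nodes are the maximal cliques, such that the nodes containing any given
vertex $\alpha$ form a subtree $T_\alpha$.
\item Pairwise intersecting subtrees of a finite tree have a common node.
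\end{itemize}
If a set $W$ of vertices is connected in the graph, then
$T_W=\bigcup_{\alpha\in W}T_\alpha$ is again a subtree.

\begin{lemma}\label{lem:chordal}
Let $3\le k\le\infty$. Then $A$ is upper $k$-Helly iff $G^+(A)$ is chordal and each
of its cliques with at most $k$ vertices has an upper bound in $A$.
\end{lemma}

\begin{proof}
Let $A$ be upper $k$-Helly. The claim about cliques is the Helly property for
principal uppersets. If $\alpha_1,\dots,\alpha_n$ were a hole, the connected
uppersets $\up\alpha_1$, $\up\alpha_2$ and $\up\{\alpha_3,\dots,\alpha_n\}$ would
intersect pairwise. A common element would make some $\alpha_j$ with $j\ge3$
adjacent to both $\alpha_1$ and $\alpha_2$, which is impossible.

Conversely, let $U_1,\dots,U_m$ be pairwise intersecting connected uppersets with
$m\le k$. In a clique tree, the subtrees $T_{U_i}$ intersect pairwise and so have a
common node $Q$. Choose $\alpha_i\in U_i\cap Q$. These elements have an upper
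bound, and it lies in every $U_i$.
\end{proof}

\begin{definition}
An \emph{upper tree} for $A$ is a tree whose nodes are the maximal elements of
$A$, such that for each $\alpha$ the maximal elements above $\alpha$ form a
subtree. \emph{Lower trees} are defined dually.
\end{definition}

\begin{lemma}\label{lem:uppertree}
The poset $A$ is upper $\infty$-Helly iff it has an upper tree. In an upper tree,
the nodes that belong to a given connected upperset form a subtree.
\end{lemma}

\begin{proof}
If $A$ is upper $\infty$-Helly, then by Lemma~\ref{lem:chordal} the maximal cliques
of $G^+(A)$ are the sets $\dn\beta$ with $\beta$ maximal. A clique tree is then an
upper tree. The last claim holds because the subtrees belonging to comparable
elements intersect. It implies the Helly property, since uppersets that intersect
share a maximal element.
\end{proof}

This is an instance of the usual characterization of arboreal hypergraphs
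\cite{Be}. A connected poset is \emph{synchronizable} in the sense of \cite{FM2}
when it has both an upper and a lower tree.

\subsection{Enlarging the index poset}

We want to pass from $k$-Helly to $\infty$-Helly by adding the missing upper
bounds. A new maximal element creates new connected lowersets, so the main point
is that the lower Helly property survives.

Every maximal clique $Q$ of $G^+(A)$ is a lowerset. Indeed, an element below a
member of $Q$ has a common upper bound with each member of $Q$.

\begin{lemma}\label{lem:addtop}
Let $A$ be upper $k$-Helly and lower $l$-Helly, where $3\le k\le\infty$ and
$l\le\infty$. Let $Q$ be a maximal clique of $G^+(A)$ without an upper bound. Form
$A'$ by adding a maximal element $q$ above exactly the elements of $Q$. Then $A'$
is upper $k$-Helly and lower $l$-Helly, and $G^+(A')$ has fewer maximal cliques
without an upper bound than $G^+(A)$.
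\end{lemma}

\begin{proof}
The graph $G^+(A')$ arises from $G^+(A)$ by adding one vertex whose neighbourhood
is the clique $Q$. So it is chordal, and its maximal cliques are the old ones with
$Q$ replaced by $Q\cup\{q\}$. Every clique containing $q$ is bounded by $q$. By
Lemma~\ref{lem:chordal}, only the lower Helly property remains to be proved, and
we may assume $l\ge3$. We first establish the following.

\begin{quote}
$(*)$ If $W\subseteq A\setminus Q$ is nonempty and connected in $G^+(A)$, and
$a,b\in Q$, then $a$ and $b$ have an upper bound $\beta\in A$ with
$\dn\beta\cap W=\emptyset$.
\end{quote}

In a clique tree of $G^+(A)$, the subtree $T_W$ does not contain the node $Q$. Let
$Q'$ be the neighbour of $Q$ in the direction of $T_W$, and choose
$x\in Q\setminus Q'$. Then $T_x$ is disjoint from $T_W$, so $x$ is adjacent to no
element of $W$. Since $k\ge3$, the elements $a,b,x$ have an upper bound $\beta$.
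An element of $W$ below $\beta$ would be adjacent to $x$. This proves $(*)$.

The graph $G^-(A')$ restricts to $G^-(A)$, and $q$ is adjacent in it to $\alpha$
iff $\dn\alpha$ meets $Q$. We check the two conditions of the dual of
Lemma~\ref{lem:chordal}.
\begin{enumerate}
\item \emph{There is no hole.} A hole would have the form
$q,\alpha_1,\dots,\alpha_n$ with $n\ge3$. Choose $a\in Q\cap\dn\alpha_1$ and
$b\in Q\cap\dn\alpha_n$. The set $W=\dn\{\alpha_2,\dots,\alpha_{n-1}\}$ is disjoint
from $Q$. It is connected in $G^+(A)$, since each $\dn\alpha_j$ is a clique and
consecutive ones meet. Take $\beta$ from $(*)$. It has a common lower bound with
$\alpha_1$ and with $\alpha_n$, but with none of $\alpha_2,\dots,\alpha_{n-1}$. In
particular it differs from every $\alpha_j$. So $\beta,\alpha_1,\dots,\alpha_n$ is
a hole in $G^-(A)$, a contradiction.

\item \emph{Cliques with at most $l$ vertices have lower bounds.} Let
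$q,\alpha_1,\dots,\alpha_r$ be a clique with $r+1\le l$. We show by induction on
$r$ that $W=\bigcap_i\dn\alpha_i$ meets $Q$. This is clear for $r\le1$. For
$r\ge2$ the induction hypothesis gives $a\in Q$ below all $\alpha_i$ with $i\ne1$,
and $b\in Q$ below all $\alpha_i$ with $i\ne2$.

The set $W$ is nonempty because $A$ is lower $l$-Helly, and it is a clique of
$G^+(A)$. Suppose it is disjoint from $Q$, and take $\beta$ from $(*)$. Each
$\dn\alpha_i$ contains $a$ or $b$. So the lowersets
$\dn\beta,\dn\alpha_1,\dots,\dn\alpha_r$ of $A$ intersect pairwise, and there are
at most $l$ of them. Their common element lies in $\dn\beta\cap W$, a
contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:unicoherent}
Let $A$ be connected and have an upper tree in which $\dn\beta\cap\dn\beta'$ is
connected for every edge $\beta\beta'$. Then $A$ is unicoherent.
\end{lemma}

\begin{proof}
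Let $A=V\cup V'$, where $V,V'$ are both connected uppersets or both connected
lowersets. We show that $V\cap V'$ is connected. The lemma follows by taking the
pairs $L,\dn H$ and $H,\up L$ for a cut $(L,H)$.

Every chain of $A$ lies in $V$ or in $V'$, and $V\cap V'$ is nonempty since $A$ is
connected. Let $g:V\to\mathbb{R}$ be the indicator function of one component of
$V\cap V'$. For $\alpha\le\alpha'$ define
$$
c(\alpha,\alpha')=
\begin{cases}
g(\alpha')-g(\alpha)&\text{if }\alpha,\alpha'\in V,\\
0&\text{if }\alpha,\alpha'\in V'.
\end{cases}
$$
The two cases agree where both apply, and $c$ is additive along chains.

For maximal $\beta$ and a constant $r_\beta$, define
$\varphi_\beta(\alpha)=r_\beta-c(\alpha,\beta)$ on $\dn\beta$. Then
$\varphi_\beta(\alpha')-\varphi_\beta(\alpha)=c(\alpha,\alpha')$ for
$\alpha\le\alpha'\le\beta$. So for an edge $\beta\beta'$ of the upper tree,
$\varphi_\beta-\varphi_{\beta'}$ is constant on the connected set
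$\dn\beta\cap\dn\beta'$. Choose the $r_\beta$ successively along the tree so that
all these constants vanish. The maximal elements above any $\alpha$ form a subtree,
so the $\varphi_\beta$ combine to one function $\varphi$ on $A$ with increments $c$.

Now $\varphi-g$ is constant on $V$ and $\varphi$ is constant on $V'$. Hence $g$ is
constant on $V\cap V'$, which therefore has only one component.
\end{proof}

\begin{proposition}\label{prop:enlarge}
Let $S$ be a W-tree with $u(S)\ge3$. Let $A$ be connected, upper $u(S)$-Helly and
lower $\ell(S)$-Helly. Then $A$ is a subposet of a finite poset $\widehat A$ such
that
\begin{enumerate}
\item $\widehat A$ is connected and unicoherent;
\item $\widehat A$ has an upper tree, and also a lower tree if $\ell(S)\ge3$;
\item every system $A\to\D S$ extends to a system $\widehat A\to\D S$.
\end{enumerate}
\end{proposition}

\begin{proof}
We enlarge $A$ in three stages, each of which preserves connectedness.

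First apply Lemma~\ref{lem:addtop}, with $k=u(S)$ and $l=\ell(S)$, until every
maximal clique of $G^+$ has an upper bound. At each step, any $u(S)$ or fewer
elements of $Q$ have an upper bound in the current poset. So by
Lemma~\ref{lem:joins} a system extends by $P_q=\bigvee_{\alpha\in Q}P_\alpha$. The
resulting poset is upper $\infty$-Helly and lower $\ell(S)$-Helly.

Second, if $\ell(S)\ge3$, apply the dual construction with $k=\ell(S)$ and
$l=\infty$, extending systems by meets. Call the result $B$. By
Lemma~\ref{lem:uppertree} it has the trees required in (2).

Third, consider an edge $\beta\beta'$ of the upper tree of $B$, and put
$K=\dn\beta\cap\dn\beta'$. This set is nonempty. Otherwise the subtree of each
element of $B$ would lie on one side of that edge, and $B$ would be disconnected.
For each such edge add a new element $\kappa$, above exactly the elements of $K$
and below exactly $\beta$ and $\beta'$. Call the result $\widehat B$. A system
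extends by $P_\kappa=\bigvee_{\alpha\in K}P_\alpha$, which exists by
Lemma~\ref{lem:joins} and lies below $P_\beta$ and $P_{\beta'}$.

The third stage does not change the maximal or the minimal elements. The maximal
elements above $\kappa$ form an edge of the upper tree. The minimal elements below
$\kappa$ are those below both $\beta$ and $\beta'$; in a lower tree they form a
nonempty intersection of two subtrees, hence a subtree. So the trees of $B$ also
serve for $\widehat B$. In $\widehat B$ we have
$\dn\beta\cap\dn\beta'=\dn\kappa$, which is connected. By
Lemma~\ref{lem:unicoherent} we can take $\widehat A=\widehat B$.
\end{proof}

\begin{remark}
Each step in this proof is a Kan extension of the system along an
order-embedding. That it leaves the old values unchanged is the exactness of the
square in Example~\ref{ex:exact}(2).
\end{remark}

\section{The realization theorem}

We first treat trees $S$ of height one. We solve the problem around each element
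of $S$ by gluing couplings, and then join the local solutions along cuts of $A$.
The general case is reduced to this one afterwards.

\subsection{Trees of height one}\label{sec:heightone}

In this subsection we assume the following.
\begin{itemize}
\item $S$ is a tree of height one with at least two elements.
\item $A$ is connected and unicoherent.
\item $A$ has an upper tree if $u(S)\ge3$, and a lower tree if $\ell(S)\ge3$.
\end{itemize}
These assumptions are self-dual. Fix a system $P$ and put
$f_e(\alpha)=P_\alpha^e$. Each $f_e:A\to[0,1]$ is monotone.

Let $v$ be a minimal element of $S$. A \emph{piece} for $v$ is a pair $(e,C)$,
where $e$ is an edge at $v$ and $C$ is a component of the upperset $\{f_e>t\}$ for
some $t\in[0,1)$. Its \emph{weight} is the Lebesgue measure of the set of such $t$.
The weight is positive, because $\{f_e>t\}$ does not change when $t$ is slightly
increased. We speak of a piece as if it were the connected upperset $C$. For fixed
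$e$, the weights of the pieces containing $\alpha$ add up to $f_e(\alpha)$. So by
\eqref{eq:mass},
\begin{equation}\label{eq:load}
\text{the pieces containing $\alpha$ have total weight }1-P_\alpha(v).
\end{equation}

\begin{lemma}\label{lem:packing}
There is a random set of pairwise disjoint pieces for $v$ that contains each piece
with probability equal to its weight.
\end{lemma}

\begin{proof}
Suppose that there are at most two edges at $v$. Choose $t\in(0,1)$ uniformly. Take
the components of $\{f_e>t\}$ for the first edge $e$ and, if there is a second edge
$e'$, the components of $\{f_{e'}>1-t\}$. They are disjoint because
$f_e+f_{e'}\le1$.

Otherwise $A$ has an upper tree. For each node $\beta$, let $\Omega_\beta$ consist
of the pieces containing $\beta$ and one extra point $*$. By \eqref{eq:load}, the
weights together with the mass $P_\beta(v)$ at $*$ form a distribution
$\mu_\beta$. For an edge $\beta\beta'$, let $\Omega_{\beta\beta'}$ consist of $*$
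and the pieces containing both $\beta$ and $\beta'$. Map $\Omega_\beta$ and
$\Omega_{\beta'}$ to it by sending all other pieces to $*$.

The distributions $\mu_\beta$ and $\mu_{\beta'}$ have the same image in
$\D\Omega_{\beta\beta'}$. By Proposition~\ref{prop:bcc} they are related by the
lifting of the pullback of these two maps. Corollary~\ref{cor:glue} gives a random
family $(\omega_\beta)$ with marginals $\mu_\beta$, in which adjacent members have
the same image in $\Omega_{\beta\beta'}$.

By Lemma~\ref{lem:uppertree}, the nodes in a piece form a subtree. So if a piece
occurs as $\omega_\beta$ at one of its nodes, it does so at all of them. Take the
set of pieces that occur. Each piece belongs to it with probability equal to its
weight. Two distinct members cannot intersect, since they would share a node.
\end{proof}

Fix such a random set, and call its outcomes of positive probability
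\emph{packings}. Every piece belongs to a packing. By \eqref{eq:load}, an element
$\alpha$ is left uncovered by some packing iff $P_\alpha(v)>0$.

\begin{definition}
A cut is an \emph{$e$-cut} if $f_e(\alpha)<f_e(\beta)$ for every $\alpha$ in its
lower rim and every $\beta$ in its upper rim.

For minimal $v\in S$, a \emph{$v$-cell} is a connected lowerset $K$ of $A$ such that
\begin{enumerate}
\item $P_\alpha(v)>0$ for all $\alpha\in K$, and
\item for each component $H$ of $A\setminus K$, the cut $(A\setminus H,H)$ is an
$e$-cut for some edge $e$ at $v$.
\end{enumerate}
Cells for maximal elements of $S$ are defined dually.
\end{definition}

Reversing both orders replaces $f_e$ by $1-f_e$ and exchanges the two sides of a
cut. So the notion of $e$-cut is the same from both ends of $e$. This is what will
allow us to join the local solutions.

\begin{lemma}\label{lem:cells}
Let $v$ be minimal in $S$.
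\begin{enumerate}
\item If $P_\alpha(v)>0$, then some $v$-cell contains $\alpha$.
\item If $e$ is an edge at $v$ and $(L,H)$ is an $e$-cut, then some $v$-cell
$K\subseteq L$ contains the lower rim of $(L,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements left uncovered by a packing form a lowerset. We claim that each
component $K$ of this lowerset is a $v$-cell. The first condition was noted above.
For the second, let $H'$ be a component of $A\setminus K$. The upper rim
$H'\cap\up K$ is connected by unicoherence. All its elements are covered, since an
uncovered element above an element of $K$ belongs to $K$. The pieces of a packing
are disjoint uppersets, so this rim lies in a single piece $(e',C')$, where $C'$ is
a component of $\{f_{e'}>t'\}$. An element of the lower rim lies in $K$, so it is
outside $C'$, but it is below an element of $C'$. Hence $f_{e'}\le t'$ on the lower
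rim, while $f_{e'}>t'$ on the upper rim. This proves the claim, and (1) follows.

For (2), let $t$ be the maximum of $f_e$ on the lower rim of $(L,H)$. The upper
rim is connected and lies in $\{f_e>t\}$, so it lies in one component $C$ of that
set. Choose a packing containing the piece $(e,C)$. An element of the lower rim is
not in $C$. It is not in another piece of the packing either, because it lies
below an element of $C$. So the lower rim is uncovered and, being connected, lies
in one component $K$ of the uncovered set. By the claim, $K$ is a $v$-cell.
Finally, $K$ is connected, meets $L$ and avoids the upper rim. Therefore
$K\subseteq L$.
\end{proof}

\begin{definition}
A map $X$ from a subset of $A$ to $S$ is \emph{admissible} if
\begin{enumerate}
\item $P_\alpha(X\alpha)>0$ for all $\alpha$ in its domain, and
\item for all $\alpha<\beta$ in its domain, either $X\alpha=X\beta$, or
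$(X\alpha,X\beta)$ is an edge $e$ with $f_e(\alpha)<f_e(\beta)$.
\end{enumerate}
\end{definition}

In particular, admissible maps are monotone.

\begin{lemma}\label{lem:admissible}
There is an admissible map $A\to S$.
\end{lemma}

\begin{proof}
We first describe how to assemble admissible maps. Let $v$ be minimal, let $K$ be a
$v$-cell, and let $H_1,\dots,H_r$ be some of the components of $A\setminus K$. For
each $i$ choose an edge $e_i=(v,w_i)$ such that $(A\setminus H_i,H_i)$ is an
$e_i$-cut. Suppose that $X_i$ is an admissible map on $H_i$ with value $w_i$ on the
upper rim of this cut. Then the map on $K\cup H_1\cup\dots\cup H_r$ that is $v$ on
$K$ and $X_i$ on $H_i$ is admissible. Indeed, if $\alpha<\beta$ lie in different
parts, then $\alpha\in K$ and $\beta\in H_i$ for some $i$. They lie in the two rims
of the $i$th cut, so their images form the edge $e_i$, and
$f_{e_i}(\alpha)<f_{e_i}(\beta)$.

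Now let $e=(v,w)$ be an edge and $(L,H)$ an $e$-cut. We claim that
\begin{itemize}
\item there is an admissible map on $L$ with value $v$ on the lower rim, and
\item there is an admissible map on $H$ with value $w$ on the upper rim.
\end{itemize}
We prove both statements together, for all edges and cuts, by induction on the size
of the side in question. By duality it suffices to treat $L$. Take $K$ from
Lemma~\ref{lem:cells}(2). As $K$ contains the lower rim and is disjoint from $H$,
the set $H$ is a component of $A\setminus K$. The other components
$H_1,\dots,H_r$ partition $L\setminus K$, so each is smaller than $L$. The induction
hypothesis provides the maps $X_i$, and we assemble them as above.

Finally choose $\alpha\in A$ and $v\in S$ with $P_\alpha(v)>0$. By duality we may
assume that $v$ is minimal. Take a $v$-cell $K$ from Lemma~\ref{lem:cells}(1), apply
the claim to every component of $A\setminus K$, and assemble.
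\end{proof}

\begin{proposition}\label{prop:heightone}
Under the assumptions of this subsection, $(A,S)$ has monotonicity equivalence.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:edges}, the systems form a polytope in $\mathbb{R}^{A\times S}$,
defined by
$$
\sum_sP_\alpha(s)=1,\qquad P_\alpha(s)\ge0,\qquad
P_\alpha^e\le P_\beta^e\quad(\alpha<\beta).
$$
Let $P$ be a vertex and let $X:A\to S$ be admissible for $P$. Consider the system
$\delta_X$ of point masses $\delta_{X\alpha}$. If $P_\alpha(s)=0$, then
$X\alpha\ne s$. If $\alpha<\beta$ and $P_\alpha^e=P_\beta^e$, then $X\alpha$ and
$X\beta$ are equal or form an edge other than $e$, so they lie on the same side
of $e$. Thus every constraint that is tight at $P$ is tight at $\delta_X$. Since
$P$ is a vertex, $P=\delta_X$. So every vertex is realizable, and the realizable
systems form a convex set.
\end{proof}

\subsection{Arbitrary W-trees}

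Write $\nn$ for the chain $1<\dots<n$.

\begin{lemma}\label{lem:height}
Let $S$ be a W-tree with at least two elements, and let $S_0$ be the subposet of
its minimal and maximal elements.
\begin{enumerate}
\item $S_0$ is a tree of height one with $u(S_0)=u(S)$ and $\ell(S_0)=\ell(S)$.
\item There is an $n$ such that monotonicity equivalence for $(A\times\nn,S_0)$
implies it for $(A,S)$.
\item If $A$ is upper or lower $k$-Helly, then so is $A\times\nn$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of a W-tree, $S$ arises from $S_0$ by replacing each edge with a
chain. This gives (1).

For (2), let $n$ be the largest number of edges in these chains, and put
$S'=[\nn,S_0]$. A nonconstant element of $S'$ takes two values, which form an edge
of $S_0$. So $S'$ is the tree obtained from $S_0$ by replacing each edge with a
chain of exactly $n$ edges. Embed each chain of $S$ in the corresponding chain of
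$S'$, preserving its ends. Rounding down within each chain makes $S$ a retract
of $S'$. By Remark~\ref{rem:easy} it suffices to treat $(A,S')$.

Let $P:A\to\D S'$ be a system and let $\mathrm{ev}_j:S'\to S_0$ be evaluation at
$j$. Then $(\alpha,j)\mapsto(\mathrm{ev}_j)_*P_\alpha$ is a system on $A\times\nn$.
Realize it by a random monotone map $A\times\nn\to S_0$, and regard this as a
random monotone map $X:A\to S'$. The distribution of $X(\alpha)$ and the
distribution $P_\alpha$ have the same image under each $\mathrm{ev}_j$. For every
edge $e'$ of $S'$, the set $(S')^{e'}$ has the form $\mathrm{ev}_j^{-1}(S_0^e)$,
where $e$ is the edge of $S_0$ whose chain contains $e'$. So the two distributions
are equal by Lemma~\ref{lem:edges}(1).

For (3), pairwise intersecting connected uppersets of $A\times\nn$ project to such
uppersets of $A$. If $\alpha$ lies in all the projections, then $(\alpha,n)$ lies
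in all the original sets. The lower case is dual.
\end{proof}

\begin{theorem}\label{th:main}
For a finite poset $A$ and a W-tree $S$ the following are equivalent.
\begin{enumerate}
\item $(A,S)$ has monotonicity equivalence.
\item $A$ is upper $u(S)$-Helly and lower $\ell(S)$-Helly.
\item If $u(S)\ge3$, then $G^+(A)$ is chordal and each of its cliques with at most
$u(S)$ vertices has an upper bound. If $\ell(S)\ge3$, then $G^-(A)$ is chordal and
each of its cliques with at most $\ell(S)$ vertices has a lower bound.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:chordal} shows that (2) and (3) are equivalent, and
Lemma~\ref{lem:necessary} shows that (1) implies (2).

Assume (2). If $u(S),\ell(S)\le2$, use Lemma~\ref{lem:path}. Otherwise we may
assume $u(S)\ge3$, by duality. By Lemma~\ref{lem:height} we may assume that $S$ has
height one. The Helly properties pass to components, so we may also assume that $A$
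is connected. Every system on $A$ now extends to the poset $\widehat A$ of
Proposition~\ref{prop:enlarge}. The pair $(\widehat A,S)$ satisfies the assumptions
of Section~\ref{sec:heightone}. So the extension is realizable by
Proposition~\ref{prop:heightone}, and hence so is the original system.
\end{proof}

Since $u(S)$ and $\ell(S)$ can be arbitrarily large, we obtain the exact scope of
synchronizability.

\begin{corollary}
A connected poset $A$ has monotonicity equivalence with every $S$ of class W iff
it is synchronizable.
\end{corollary}

We can now state the whole classification. The \emph{bowtie} is the poset
$a_1,a_2<b_1,b_2$, and the \emph{Y-poset} is $x<y<z_1,z_2$. Items (1) and (2) below
are the theorems of \cite{FM1} for classes B and Y. They are not used elsewhere in
this paper.

\begin{corollary}
Let $S$ be connected.
\begin{enumerate}
\item Suppose that the cover graph of $S$ has a cycle, or that $S$ has a bowtie as
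a subposet. Then $(A,S)$ has monotonicity equivalence iff the cover graph of $A$
has no cycle.
\item Suppose that {\rm(1)} does not apply, and that $S$ has the Y-poset or its
dual as a subposet. Then $(A,S)$ has monotonicity equivalence iff $A$ is a subposet
of a poset whose cover graph has no cycle.
\item In all other cases, $(A,S)$ has monotonicity equivalence iff $A$ is upper
$u(S)$-Helly and lower $\ell(S)$-Helly.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (3), $S$ is a tree. A nonminimal element with two upper covers would give a
Y-poset, and dually. So $S$ is a W-tree and Theorem~\ref{th:main} applies.
\end{proof}

\section{Examples}

\begin{example}\label{ex:standard}
For $m\ge3$ let $A_m$ have minimal elements $a_1,\dots,a_m$ and maximal elements
$b_1,\dots,b_m$, with $a_i<b_j$ iff $i\ne j$. In $G^+(A_m)$ the $a_i$ form a clique
and the $b_j$ are pairwise nonadjacent, so the graph is chordal. Its only clique
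without an upper bound is $\{a_1,\dots,a_m\}$. As $A_m$ is self-dual, for a W-tree
$S$ we get
$$
(A_m,S)\text{ has monotonicity equivalence}
\quad\Longleftrightarrow\quad
m>\max\{u(S),\ell(S)\}.
$$
No $A_m$ is synchronizable. So for each $S$ of class W there are infinitely many
non-synchronizable posets with monotonicity equivalence.
\end{example}

\begin{example}
Add a greatest element to $A_m$. The result is upper $\infty$-Helly, and it is lower
$k$-Helly iff $k<m$. With its dual, this shows that the two conditions of
Theorem~\ref{th:main} are independent. It also shows that two W-trees admit the
same index posets iff they have the same values of $\max\{u,2\}$ and of
$\max\{\ell,2\}$.
\end{example}

\begin{example}
Let $S$ consist of an element $v$ below three incomparable elements $w_1,w_2,w_3$.
The pair $(S,S)$ has monotonicity equivalence, but $(S\times S,S)$ does not, since
$$
(w_1,v),\quad(v,w_1),\quad(w_2,v),\quad(v,w_2)
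$$
is a hole in $G^+(S\times S)$. So a stochastically monotone rule for updating an
$S$-valued spin can fail to be realizable as soon as it depends on two neighbours.
\end{example}

\begin{example}
The bowtie has an upper and a lower tree but is not unicoherent. Indeed, the cut
$(\{a_1,a_2,b_1\},\{b_2\})$ has the disconnected lower rim $\{a_1,a_2\}$. The third
stage of Proposition~\ref{prop:enlarge} repairs this by inserting an element
between the two levels.
\end{example}

\begin{example}
Theorem~\ref{th:main} does not extend to all trees $S$, as is already clear from
\cite{FM1}. The diamond $0<a,b<1$ is upper and lower $\infty$-Helly. On the Y-poset
let $P_0,P_a,P_b,P_1$ be uniform on
$$
\{x,y\},\quad\{x,z_1\},\quad\{x,z_2\},\quad\{z_1,z_2\}
$$
respectively. This is a system. In a realization, $X(0)=y$ would force $X(a)=z_1$
and $X(b)=z_2$, leaving no possible value for $X(1)$.
\end{example}

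\section{An Application: Monotone Update Rules}

In simulation, a realization is used as an update rule: one draws a random seed and
applies the monotone map it selects to all inputs at once. We show that
monotonicity requires no more seeds than the probabilities themselves do. We then
determine how hard it is to tell whether such rules always exist.

\begin{corollary}
Let $A$ and the W-tree $S$ satisfy the conditions of Theorem~\ref{th:main}. Let $P$
be a system all of whose probabilities are multiples of $1/N$. Then there are
monotone maps $X_1,\dots,X_N:A\to S$ such that
$P_\alpha=\frac1N\sum_i\delta_{X_i\alpha}$ for all $\alpha$.
\end{corollary}

\begin{proof}
If $S$ is a path, take the maps $X_t$ of Lemma~\ref{lem:path} for
$t=0,1/N,\dots,(N-1)/N$. Otherwise follow the proof of Theorem~\ref{th:main}. Its
reductions change the system only by restriction, push-forward, and coordinatewise
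maxima and minima. So the probabilities remain multiples of $1/N$. A list of $N$
maps for the reduced problem gives one for the original problem, where lists on
different components are combined term by term.

We may therefore work under the assumptions of Section~\ref{sec:heightone}. The
case $N=1$ is clear. For $N>1$ take an admissible map $X$. Each strict inequality
in the definition of admissibility has a gap of at least $1/N$. Hence
$(NP-\delta_X)/(N-1)$ is again a system, with probabilities that are multiples of
$1/(N-1)$. Conclude by induction.
\end{proof}

\begin{corollary}
For a fixed W-tree $S$, monotonicity equivalence of $(A,S)$ can be decided in time
polynomial in $|A|$. If the W-tree is part of the input, the problem is
coNP-complete.
\end{corollary}

\begin{proof}
For fixed $S$, test condition (3) of Theorem~\ref{th:main}. Chordality can be tested
in polynomial time \cite{RTL}, and there are polynomially many cliques of bounded
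size. In general, a family of sets violating condition (2) certifies failure, so the
problem is in coNP.

For hardness we use the NP-complete hitting set problem \cite{Ka}. Given subsets
$F_1,\dots,F_r$ of a set $V$ and a number $k\le|V|$, it asks whether some set of at
most $k$ elements meets every $F_j$. Small cases can be settled directly, so assume
that $k\ge3$ and that no set of at most two elements meets every $F_j$.

Let $A$ consist of the antichain $V$ and distinct maximal elements $b_1,\dots,b_r$,
with $b_j$ above exactly $V\setminus F_j$. In $G^+(A)$ the set $V$ is a clique and
the $b_j$ are pairwise nonadjacent, so the graph is chordal. A clique containing
$b_j$ is bounded by $b_j$. A subset of $V$ has no upper bound iff it meets every
$F_j$. Let $S$ consist of one element below $k$ incomparable elements. By
Theorem~\ref{th:main}, $(A,S)$ has monotonicity equivalence iff there is no hitting
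set of size at most $k$.
\end{proof}

\section{Conclusions}

For a poset $S$ of class W, the only obstruction to monotonicity equivalence is the
one in Lemma~\ref{lem:necessary}: too many pairwise exclusive events competing for
the mass at a single branching point. Different branching points create no further
obstruction together. After the index poset has been enlarged, preservation of
exact squares solves the problem around each of them, and the solutions can be
joined because both ends of an edge determine the same cuts.

Two questions remain outside the scope of this paper. One is the case of infinite
index posets, where Lemma~\ref{lem:necessary} still applies but our enlargement
need not terminate. The other is to describe, for further functors $F$ preserving
exact squares, the pairs for which $F[A,S]\to[A,FS]$ is surjective. The proof of
Corollary~\ref{cor:glue} uses only exactness, whereas Lemmas~\ref{lem:joins}
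and~\ref{lem:packing} also use that masses are linearly ordered and can be
subtracted.

\end{document}
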